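# The Sets of Two-Level Type Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines what univalent type theory, with or without strict equality, can prove about sets. We consider sentences in the first-order language of sets and functions, with arbitrary quantification over the sets of the first universe.

We show that such a sentence is provable in *strong* two-level type theory if and only if it is provable in univalent type theory, and if and only if it is provable in extensional type theory with an axiom of replacement. No choice, excluded middle or resizing is assumed.

Finally, we show that pushouts can be added to every universe except the first without changing these sentences, whereas a circle in the first universe proves a new one.

## 1 Introduction

*Two-level type theory* [3, 6] combines univalent type theory with a theory of strict equality. Its basic version is conservative over the fibrant fragment, but only describes infinite coherent structures one external dimension at a time.

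To obtain a fibrant type of semi-simplicial types, one passes to the *strong* version, where the two fragments share their natural numbers, as in Voevodsky's HTS [24]. Capriotti [6] observes that his conservativity proof does not apply to this theory, and suggests that it is a proper extension.

Suppose, then, that an argument with $(\infty,1)$-categories in the strong theory ends in a theorem about all rings, or all topological spaces. Does the theorem hold without strict equality? Does it even hold without univalence?

Neither question is answered by the usual models. The simplicial model validates the axiom of choice. The sets of the constructive cubical models behave like setoids, and differ from the sets we started with [21].

### 1.1 Overview

We answer both questions for all first-order sentences about sets. The theories are defined in Section 2.

**Theorem 1.1.** *For every set-level sentence $\varphi$, the following are equivalent:*

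- *(a) $\varphi$ is provable in strong two-level type theory;*
- *(b) $\varphi$ is provable in univalent type theory;*
- *(c) $\varphi$ is provable in extensional type theory with replacement.*

Here $\varphi$ may alternate quantifiers over the universe of sets in any way. The proof must therefore build a two-level model whose *first univalent universe* consists of the given sets, and of no others.

In Section 3, we obtain such a model from cubical sets, provided that the given sets are indexed by a set of codes. In univalent type theory they are not, since they form a groupoid which is not assumed to be covered by a set. In Section 4, we adjoin such a cover generically, without changing the truth of any sentence. Section 5 combines the two constructions, and Section 6 treats the circle.

### 1.2 Contributions

- We prove that the strong two-level theory is conservative over its fibrant fragment for set-level sentences (Theorem 1.1, (a) ⇔ (b)).
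- We axiomatise the first-order theory of sets in univalent type theory exactly, by a theory with no higher types (Theorem 1.1, (b) ⇔ (c)).
- We show that this axiomatisation fails once the first universe contains a circle (Theorem 6.1).

We do not settle conservativity for statements about higher types.

### 1.3 Related Work

Our starting point is the cubical model [7, 8, 15, 17]. The idea of nullifying it at propositions that are inhabited in the strict sense is due to Swan and Uemura [22], who use it to force Church's thesis, and who observe that discrete types are unaffected. We nullify all such propositions of a fixed size, relative to a topology, and then cut out a universe. The theory of nullification is from [18], and related sheaf models appear in [9].

The sets of univalent type theory form a ΠW-pretopos [19]. Our language is that of structural set theory [20], and our replacement axiom is a form of the descent axiom for small maps [14].

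The generic cover adapts the Schanuel topos, in the spirit of the covering theorem of Joyal and Moerdijk [13]. Universes of sets which are themselves sets are studied in [10]. The example of Section 6 builds on the relation between torsors and choice [5], and on the failure in ZF of local smallness for anafunctors (see [21, §1]).

On the status of semi-simplicial types without a second level, see [2].

## 2 Theories of sets

In this section, we fix the language and the three theories. Each theory has a sequence of universes à la Tarski, every one an element of the next and included in it. Decoding and inclusion commute with the type formers, and are left implicit.

**Definition 2.1.** *Set-level formulas* have variables for sets $X$, functions $f : X \to Y$ and elements $x : X$. Terms are built from element variables by applying functions. Atomic formulas are equalities between terms of the same set. Formulas are closed under $\bot, \wedge, \vee, \to$, and under $\forall$ and $\exists$ for all three kinds of variable.

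Products, exponentials, quotients and natural numbers can be described by their universal properties. Excluded middle, choice and the existence of power sets are all set-level sentences.

**Definition 2.2.** *Extensional type theory* (ETT) has $\Pi$, $\Sigma$, $0$, $1$, $+$, $\mathbb N$, W-types, equality with reflection, and effective quotients of equivalence relations. Its universes $\mathsf{Set}_i$ are closed under all of these.

In ETT, a *proposition* is a type with at most one element. We write $[A]$ for the quotient of $A$ by the total relation, and use it to interpret $\exists$ and $\vee$. Set variables range over $\mathsf{Set}_0$.

*Replacement* is the following axiom, for $a : \mathsf{Set}_0$ and $Y : a \to \mathsf{Set}_1$:

$$\big(\forall x : a.\ \exists c : \mathsf{Set}_0.\ Y x \cong c\big) \to \exists b : a \to \mathsf{Set}_0.\ \Pi_{x : a}(Y x \cong b\,x).$$

**Definition 2.3.** *Univalent type theory* (UTT) is intensional type theory with $\Pi$, $\Sigma$, identity types, $0$, $1$, $+$, $\mathbb N$, W-types, propositional truncation, and set quotients of equivalence relations, with a propositional computation rule. Its universes $\mathcal U_i$ are univalent and closed under all of these.

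In UTT, set variables range over the type $\mathsf{hSet}_0$ of sets in $\mathcal U_0$, and logic is interpreted as in [23, §3.7].

**Definition 2.4.** *Strong two-level type theory* has UTT as its fibrant fragment and ETT as its strict fragment. Coercion preserves $\Pi$, $\Sigma$, $1$, $0$, $+$ and $\mathbb N$, and maps each fibrant universe into the corresponding strict one. We also include:

- homotopy pushouts, under which $\mathcal U_i$ is closed for $i \geq 1$;
- the axiom *Cover*: there is a set in $\mathcal U_1$ with a surjection onto $\mathsf{hSet}_0$.

Sentences are read in the fibrant fragment. By Theorem 1.1, the two additions make no difference to which sentences are provable. As in [6], coercion is not required to be injective.

## 3 Two-level sheaf models

In this section, we work in ETT, and build a model of the strong theory from a system of small sets.

### 3.1 Systems of small sets

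A *topology* is an operator $j$ on the propositions of $\mathsf{Set}_1$ such that $P \to jP$ and $(P \to jQ) \to jP \to jQ$. A proposition $Q$ is *dense* if $jQ$ holds, and *closed* if $jQ \to Q$.

A set $Y : \mathsf{Set}_1$ is a *sheaf* if $Y \to (Q \to Y)$ is a bijection for all dense $Q$. Products of sheaves are sheaves, equality in a sheaf is closed, and closed propositions are sheaves.

For a relation $\prec$, let $\mathsf{Acc}(x)$ be the inductive family with one constructor, which derives $\mathsf{Acc}(x)$ from $\mathsf{Acc}(y)$ for all $y \prec x$. It is a proposition, and supports recursion into arbitrary types.

**Definition 3.1.** Let $j$ be a topology, $V : \mathsf{Set}_1$ and $\mathsf{El} : V \to \mathsf{Set}_1$. We say that $Y : \mathsf{Set}_1$ is *small* if it is a sheaf and $j[\Sigma_{c : V}(Y \cong \mathsf{El}\,c)]$ holds. These data form a *system of small sets* if:

1. every $\mathsf{El}\,a$ is a sheaf;
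2. $0$, $1$, $2$ and $\mathbb N$ are small, and so are:
   - the equality types of each $\mathsf{El}\,a$;
   - the $\Sigma$, $\Pi$ and W-types of each family $\mathsf{El} \circ b$, where $b : \mathsf{El}\,a \to V$;
   - the quotient of $\mathsf{El}\,a$ by any equivalence relation of the form $\mathsf{El}(r\,x\,y)$;
3. if $Y : \mathsf{El}\,a \to \mathsf{Set}_1$ has small values, then $j[\Sigma_{b : \mathsf{El}\,a \to V}\Pi_x(Y x \cong \mathsf{El}(b\,x))]$;
4. for every relation on a set of any size, and every dense $Q$, we have $(Q \to \mathsf{Acc}(x)) \to \mathsf{Acc}(x)$.

Write $\mathrm{ETT}_j$ for ETT extended with constants for such a system. For a set-level formula $\psi$, define $\psi^j$ by letting set variables range over $V$, and applying $j$ to every disjunction and existential quantifier. By induction, $\psi^j$ is a closed proposition.

**Theorem 3.2.** *If the strong theory proves a sentence $\varphi$, then $\mathrm{ETT}_j$ proves $\varphi^j$.*

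The rest of this section is devoted to the proof.

### 3.2 Cubical sets

Let $\square$ be the category of finite powers of the poset $\{0 < 1\}$ and monotone maps. *Cubical sets* are presheaves on $\square$. They model ETT, with the universes of [12], and we refer to this structure as *strict*. A family has *level $i$* if its values lie in $\mathsf{Set}_i$.

We use the following result of [7, 8, 15, 17], in the form given over an extensional base theory in [22].

**Theorem 3.3.** *Families with a composition structure, called fibrations, form a model of intensional type theory, with the same terms as their underlying families. In this model:*

- *$\Pi$, $\Sigma$, $0$, $1$, $+$, $\mathbb N$ and W-types have the strict ones as underlying families;*
- *identity types are equivalent to path types;*
- *fibrations of level $i$ are classified by a univalent universe $\mathcal F_i$;*
- *propositional truncations $\|A\|$, pushouts, and nullification at a family of fibrations exist, at the level of their parameters.*

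Composition for a W-type is defined by recursion on the base of the box, and pushouts are treated in [8].

For a set $X$, let $\Delta X$ be the constant cubical set, and similarly for families. A *vertex* of a context is an element at the terminal cube. For a closed type $A$, write $\mathsf{pt}(A)$ for its set of vertices, which is also its set of closed terms.

**Lemma 3.4.**

1. *Constant families are fibrations. A term of $A$ over $\Delta X$ is the same as a function assigning to each $x : X$ a closed term of $A(x)$.*
2. *$\Delta$ commutes with $\Sigma$, $\Pi$, $+$ and W-types up to isomorphism, and sends equality types to path types.*
3. *If $p$ is a proposition and $A$ is closed, then maps $A \to \Delta p$ correspond to functions $\mathsf{pt}(A) \to p$.*
4. *If $A$ is a fibration, then so is $[A]$, and $[\|A\|] \leftrightarrow [A]$. Over a representable context with a vertex $v$, we have $[A] \cong \Delta[A(v)]$.*

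*Proof.* Representables are connected, so every path in $\Delta X$ is constant. Moreover, $\Delta X$ is a coproduct of copies of the terminal object. This gives (1) and (2). Statement (3) holds because every cube has a vertex.

A composition structure on a strict proposition amounts to transport in both directions, which $[A]$ inherits from $A$. Hence $[A]$ is a fibrant proposition, and receives a map from $\|A\|$. Finally, the connections join any two elements of a representable by a chain of paths, along which we can transport. ∎

### 3.3 Local types

Let $D$ be the set of dense propositions. For $P : \mathcal F_1$, define the strict proposition

$$\mathsf{dense}(P) :\equiv [\Sigma_{Q : \Delta D}(Q \leftrightarrow [P])].$$

It is invariant under paths in $\mathcal F_1$, by Lemma 3.4(4). Therefore

$$\mathcal D :\equiv \Sigma_{P : \mathcal F_1}\ \mathsf{isProp}(P) \times \mathsf{dense}(P)$$

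is a closed fibration of level 2.

**Definition 3.5.** A fibration $A$ is *local* if $A \to (P \to A)$ is an equivalence for every $P : \mathcal D$.

Let $\bigcirc$ be nullification at $\mathcal D$. It preserves every level $i \geq 2$. By [18], it is a left exact modality, so it preserves propositions and sets. Local types are closed under $\Sigma$, identity types and arbitrary products. We write $\exists^\circ_{x : A} B$ for $\bigcirc\|\Sigma_{x : A} B\|$.

**Lemma 3.6.** *If $Y$ is a sheaf, then $\Delta Y$ is local.*

*Proof.* Let $P : \mathcal D$. Any two elements of $P$ are joined by a path, so every map $P \to \Delta Y$ is strictly constant. Thus $(P \to \Delta Y) \cong ([P] \to \Delta Y)$.

We show that the map from $\Delta Y$ to this type is a strict bijection. Since that is a strict proposition, we may assume that $[P]$ is a constant dense proposition $Q$. Then $(Q \to \Delta Y) \cong \Delta(Q \to Y) \cong \Delta Y$. ∎

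The next lemma is our main tool. It allows existence to be checked on vertices, for types of level 1.

**Lemma 3.7.** *Let $T$ be a fibration of level 1 over any context $\Gamma$. If $j[T(v)]$ holds for every vertex $v$ of $\Gamma$, then $\bigcirc\|T\|$ has a term.*

*Proof.* Let $\gamma$ be a cube of $\Gamma$, and $v$ one of its vertices. Over $\gamma$, Lemma 3.4(4) identifies $[\|T\|]$ with the constant dense proposition $[T(v)]$.

So $\mathsf{dense}(\|T\|)$ holds at every cube. Being a strict proposition, it has a term over $\Gamma$. Hence $\|T\|$ is classified by a map $\Gamma \to \mathcal D$, and its nullification is contractible. ∎

**Lemma 3.8.** *Local types are closed under W-types.*

*Proof.* Let $W$ be the W-type of a local family $B$ over a local type $A$. Let $M$ be the corresponding M-type, constructed as a sequential limit [1]. Then $M$ is local.

By W-induction, the canonical map $\iota : W \to M$ is an embedding. It is therefore enough to show that its fibres $F(m)$ are local.

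Write $m_b$ for the immediate subtrees of $m$, and let $\mathsf{Acc}$ be strict accessibility for the relation $m_b \prec m$. There is a map $(\Pi_b F(m_b)) \to F(m)$, so recursion gives $\mathsf{Acc}(m) \to F(m)$.

Conversely, a path from $\iota(w)$ to $m$ gives, for each $b$, a path to $m_b$ from the image of an immediate subtree of $w$. By strict induction on $w$, we obtain $F(m) \to \mathsf{Acc}(m)$.

Now let $P : \mathcal D$, with a map $P \to F(m)$. Then $[P] \to \mathsf{Acc}(m)$, so some constant dense proposition implies $\mathsf{Acc}(m)$.

Accessibility in cubical sets is ordinary accessibility for pairs $(I, x)$ of a cube and an element. The predecessors of $(I, x)$ are the pairs $(J, y)$ with $y \prec x f$ for some $f : J \to I$. So Definition 3.1(4) applies, and gives $\mathsf{Acc}(m)$, hence $F(m)$. ∎

For $i \geq 1$, let $\mathcal L_i$ be the type of local elements of $\mathcal F_i$. It is univalent and has level $i + 1$.

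It is also local. Indeed, $X \mapsto \Pi_{p : P} X(p)$ is inverse to $\mathcal L_i \to (P \to \mathcal L_i)$, by univalence and the definition of locality.

### 3.4 The first universe

For a local type $X$, put

$$\mathsf{sm}(X) :\equiv \exists^\circ_{a : \Delta V}(X \simeq \Delta\mathsf{El}\,a).$$

We define

$$\mathcal U_0 :\equiv \Sigma_{X : \mathcal L_2}\,\mathsf{sm}(X), \qquad \mathcal U_i :\equiv \mathcal L_{i+2} \quad (i \geq 1).$$

Then $\mathcal U_0$ is a local univalent universe, and an element of $\mathcal U_1$. Its elements are sets, since being a set is a local proposition. If $Y$ is small, then $\Delta Y$ lies in $\mathcal U_0$, by Lemmas 3.6 and 3.7.

The difficulty is to show that $\mathcal U_0$ is closed under dependent type formers. Each member of a family only merely has a code, and we cannot choose these codes. We first replace each member with a canonical constant type.

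**Lemma 3.9.** *To every closed $X : \mathcal L_1$ with a closed proof of $\mathsf{sm}(X)$, one can assign a small set $\sigma(X)$ and a closed equivalence $X \simeq \Delta\sigma(X)$.*

*Proof.* Define

$$E :\equiv \Sigma_{c : V}\,\mathsf{pt}(X \simeq \Delta\mathsf{El}\,c),$$

which lies in $\mathsf{Set}_1$. The proposition $\Delta(j[E])$ is local. By Lemma 3.4(3), it follows from $\Sigma_{c : \Delta V}(X \simeq \Delta\mathsf{El}\,c)$, and hence from $\mathsf{sm}(X)$. So $[E]$ is dense.

Let $\pi(X)$ be the quotient of $\mathsf{pt}(X)$ by the existence of a path. All vertices of a cube have the same class, so there is a map $X \to \Delta\pi(X)$. Put

$$\sigma(X) :\equiv ([E] \to \pi(X)),$$

and let $\theta : X \to \Delta\sigma(X)$ be the induced map.

An element $(c, e)$ of $E$ determines bijections $\sigma(X) \cong \pi(X) \cong \mathsf{El}\,c$. Thus $\sigma(X)$ is a product of sheaves indexed by $[E]$, hence a sheaf. Since $[E]$ is dense, $\sigma(X)$ is small.

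Under these bijections, $\theta$ is $e$. This gives a map $\Delta E \to \mathsf{isEquiv}(\theta)$. Its codomain is a local proposition, and $\bigcirc\|\Delta E\|$ has a term by Lemma 3.7. Therefore $\theta$ is an equivalence. ∎

**Lemma 3.10.** *For $X : \mathcal U_0$ and $Y : X \to \mathcal U_0$, there is a term of*

$$\exists^\circ_{b : X \to \Delta V}\ \Pi_x\big(Y x \simeq \Delta\mathsf{El}(b\,x)\big).$$

*Proof.* The goal is a local proposition, so we may assume that $X$ is $\Delta\mathsf{El}\,a$.

For a local type $Z$, the type $\Sigma_{Z' : \mathcal L_1}(Z \simeq Z')$ is a local proposition. It holds when $Z \simeq \Delta\mathsf{El}\,c$, and hence follows from $\mathsf{sm}(Z)$. We may therefore assume that $Y$ takes values in $\mathcal L_1$. The type under the truncation now has level 1.

We apply Lemma 3.7, in the context of all such pairs $(a, Y)$. A vertex of this context consists of $a : V$ and a family of closed types $Y_x$, for $x : \mathsf{El}\,a$, with closed proofs of $\mathsf{sm}(Y_x)$.

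Lemma 3.9 gives equivalences $Y_x \simeq \Delta\sigma(Y_x)$, as a function of $x$. By Definition 3.1(3), it is dense that there exist $b$ and a family of bijections $\sigma(Y_x) \cong \mathsf{El}(b\,x)$. Any such data give a vertex of the required type. ∎

**Proposition 3.11.** *Cubical sets form a model of the strong theory, in which a fibrant type is a fibration with a proof of locality, and the fibrant universes are the $\mathcal U_i$.*

*Proof.* The types $0$, $1$, $2$ and $\mathbb N$ are local by Lemma 3.6. Sums are equivalent to $\Sigma$-types over $2$, so they preserve locality. Together with Lemma 3.8, this gives all the formers except truncations, quotients and pushouts.

For those, apply $\bigcirc$ to the corresponding fibration. The set quotient of a fibration is obtained from pushouts and nullification at the circle. The resulting types have the required elimination rules into local families, and stay in $\mathcal L_i$ for $i \geq 2$.

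Proofs of locality are supplied by fixed terms, so the formers commute with substitution and with the inclusions of universes. Coercion forgets this proof and the composition structure. It preserves the required formers by Theorem 3.3. As the $i$-th strict universe, we take the one of level $i + 2$.

It remains to show that the formers preserve $\mathsf{sm}$. Each such claim is a local proposition. By univalence and Lemma 3.10, we may assume that the arguments are $\Delta\mathsf{El}\,a$ and $\Delta(\mathsf{El} \circ b)$. By Lemma 3.4(2), the pair $(a, b)$ ranges over a constant context, so by Lemma 3.4(1) we may take it to be closed.

For $\Sigma$, $\Pi$, W and identity types, the result is then equivalent to $\Delta$ of a small set, by Lemma 3.4(2) and Definition 3.1(2). The base types and sums follow in the same way.

For quotients, apply Lemma 3.10 to the relation, as a family over $X \times X$. We obtain an equivalence relation on $\mathsf{El}\,a$ with a small quotient $Z$. The map $\Delta\mathsf{El}\,a \to \Delta Z$ has the given relation as its kernel, and is surjective in the local model by Lemma 3.7. Its codomain is a local set, so it is the quotient. Truncation is the case of the total relation.

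Finally, $\Delta V \to \mathcal U_0$ extends to the set $\bigcirc\Delta V$, and is surjective by the definition of $\mathsf{sm}$. This proves Cover. ∎

### 3.5 Sentences

An *environment* $\rho$ for a formula assigns elements of $V$ to its set variables, and functions and elements of the decoded sets to its other variables. Applying $\Delta$ gives an environment in the model.

**Lemma 3.12.** *For every set-level formula $\psi$, there is a function assigning to each $\rho$ a closed equivalence*

$$[\![\psi]\!](\Delta\rho) \simeq \Delta(\psi^j(\rho)).$$

*Proof.* By induction on $\psi$. Equality, $\bot$, $\wedge$ and $\to$ are covered by Lemma 3.4(2).

Every quantifier can be taken over a constant type $\Delta X$ with $X : \mathsf{Set}_1$. For elements this is immediate, and for functions it follows from Lemma 3.4(2). For sets, the matrix is a local proposition and $\Delta V \to \mathcal U_0$ is surjective, so we can take $X = V$.

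By Lemma 3.4(1), the induction hypothesis identifies the matrix with a constant family over $\Delta X$. The universal case follows, since $\Delta$ preserves $\Pi$.

In the existential case, we must compare $\bigcirc\|\Delta T\|$ with $\Delta(j[T])$, for a set $T : \mathsf{Set}_1$. The latter is a local proposition and receives a map from $\Delta T$, which gives one implication. The other is Lemma 3.7, in the context $\Delta(j[T])$. Disjunction is the same, with $T$ a binary sum. ∎

*Proof of Theorem 3.2.* By Proposition 3.11, a derivation of $\varphi$ gives a closed term of $[\![\varphi]\!]$. By Lemma 3.12, we get a vertex of $\Delta(\varphi^j)$, which is a proof of $\varphi^j$. All the constructions took place in $\mathrm{ETT}_j$. ∎

## 4 A generic cover of the universe

In this section, we work in UTT, and interpret $\mathrm{ETT}_j$ in such a way that $\varphi^j$ means $\varphi$.

### 4.1 Presheaf models with codes

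Let $\mathcal A$ be a category whose type of objects and hom-sets lie in $\mathcal U_\ell$. We do not assume that its objects form a set. By a *presheaf* we mean here a covariant set-valued functor on $\mathcal A$, and we call the objects of $\mathcal A$ *stages*.

The usual definitions give all the formers of ETT on presheaves; for W-types, see [16]. However, the usual universe is a presheaf of groupoids, and does not support equality reflection. We fix this by recording how each set was built.

**Lemma 4.1.** *UTT interprets ETT in presheaves on $\mathcal A$, with the elements of $\mathsf{Set}_i$ decoding to families with values in $\mathcal U_{i+\ell}$. One may add further formers, indexed by a set in $\mathcal U_{\ell+1}$, provided that they preserve these sizes and commute with substitution up to canonical isomorphism.*

*Proof.* For a stage $B$ and a set $X : \mathcal U_{i+\ell}$, define $\mathsf{Code}_i(B, X)$ inductively, as follows.

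Suppose given a former $F$ and a list of arguments for it, over the representable context of $B$. Suppose also that every value of every type argument has a code, at its own stage. These data constitute a code for the value of $F$ at $(B, \mathsf{id})$. We count the universes below $i$ as formers without arguments.

This is an indexed W-type in $\mathcal U_{i+\ell+1}$. We claim that $\Sigma_X \mathsf{Code}_i(B, X)$ is a set, and prove by induction on a tree $t$ that every identity type $t = t'$ is a proposition.

An element of this type identifies the formers, and then the arguments one at a time. Each type argument consists of a family of subtrees, together with transition maps and their laws. The identity types of the subtrees are propositions by the induction hypothesis. The remaining data, including term arguments, range over sets. This proves the claim.

A *coded family* is a family of presheaves with a code for each value. By the claim, coded families over a context form a set. We take them as our types, and define $\mathsf{Set}_i$ at $B$ to be the set of coded families over the representable of $B$, as in [12].

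To apply a former at $(B, \gamma)$, restrict its arguments along $\gamma$, evaluate at $(B, \mathsf{id})$, and use the corresponding constructor as the code. This commutes with substitution. The inclusions $\mathsf{Code}_i \to \mathsf{Code}_{i+1}$ are defined by recursion, and commute with the constructors.

Types and terms now form sets, and the equations of ETT hold up to propositional equality. Equality reflection holds by function extensionality. A derivation mentions finitely many universes, and we take as contexts the closed types of a larger one. This gives a category with families in sets, in which the derivation is interpreted as usual [10, 11]. ∎

### 4.2 The site of sets and injections

Let $\mathcal A$ be the category whose objects are the sets in $\mathcal U_0$, and whose morphisms are injections with decidable image. Here $\ell = 1$.

Two morphisms $A \to B$ and $A \to B'$ have the form $A \to A + C$ and $A \to A + C'$. They have an *amalgam*

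$$B +_A B' :\equiv A + C + C',$$

which is functorial in $B'$ under $A$.

We add the following formers in Lemma 4.1.

- $V(A)$ is the set of subsets of $A$, given by predicates with values in $\mathcal U_0$. Morphisms act by direct image.
- $\mathsf{El}(A, S)$ is the set of elements of $S$.
- $jP$ holds at $A$ if there merely exists a morphism $A \to B$ such that $P$ holds at $B$.

Amalgamation shows that $jP$ persists to later stages, and that $j$ is a topology.

We say that a presheaf $Y$ on the stages under $A$ is *constant* if all its transition maps are bijections. It is *small constant* if, in addition, $Y(A)$ is equivalent to a set in $\mathcal U_0$. By univalence, that set and equivalence are then unique. The values of $\mathsf{El}$ are small constant.

**Lemma 4.2.** *An element $Y$ of $\mathsf{Set}_1$ at stage $A$ is small, in the sense of Definition 3.1, if and only if it is small constant.*

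*Proof.* Suppose that $Y$ is constant. A dense proposition $Q$ at a later stage $B$ is an inhabited, upward closed collection of morphisms out of $B$. A map $Q \to Y$ is a compatible family of elements at those stages.

Transport each member of the family back to $Y(B)$. Any two members have a common extension, so the results agree. Hence $Y$ is a sheaf. If $Y(A)$ is equivalent to $C : \mathcal U_0$, then $Y$ is isomorphic to a value of $\mathsf{El}$ at the stage $A + C$. So $Y$ is small.

Conversely, suppose that $Y$ is small, and let $Q :\equiv [\Sigma_c(Y \cong \mathsf{El}\,c)]$. This proposition is dense, and $Y$ is small constant under every stage where it holds.

Fix $A'$ under $A$, and $B_0$ under $A'$ at which $Q$ holds. Since $Y$ is a sheaf, $Y(A')$ is the set of compatible families $(y_B)$, where $B$ ranges over the stages under $A'$ satisfying $Q$. We show that $(y_B) \mapsto y_{B_0}$ is a bijection.

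For each such $B$, there are bijections

$$Y(B_0) \to Y(B_0 +_{A'} B) \leftarrow Y(B).$$

Let $\tau_B : Y(B_0) \to Y(B)$ be the resulting bijection. Every compatible family satisfies $y_B = \tau_B(y_{B_0})$, which proves injectivity.

By functoriality of the amalgam, $(\tau_B(y))_B$ is compatible for every $y : Y(B_0)$. Its component at $B_0$ is $\tau_{B_0}(y)$, and $\tau_{B_0}$ is onto. This proves surjectivity.

Thus $Y(A') \to Y(B_0)$ is a bijection. Given any $A' \to A''$, we can take $B_0$ under $A''$, and conclude that $Y(A') \to Y(A'')$ is a bijection. Finally, $Y(A) \cong Y(B_0)$ is equivalent to a set in $\mathcal U_0$. ∎

**Proposition 4.3.** *The data $(j, V, \mathsf{El})$ form a system of small sets.*

*Proof.* Condition (1) follows from Lemma 4.2.

For (2), note that a map out of a constant presheaf under $B$ is determined by an arbitrary function at $B$. Products and W-types of constant families are therefore computed stage by stage, as are all the other formers involved. The results are small constant, because $\mathcal U_0$ is closed under these formers.

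For (3), let $a$ and $Y$ be given at $A$. By Lemma 4.2, every $Y x$ is small constant. By uniqueness, the sets $Y x(A)$ determine a family in $\mathcal U_0$, indexed by $\mathsf{El}(A, a)$. Let $C$ be its total space.

At the stage $A + C$, define $b\,x$ to be the fibre of $C$ over $x$, regarded as a subset. The evident bijections extend uniquely to all later stages, which gives the required family of isomorphisms.

For (4), it is enough to show that an element $x$ at $A$ is accessible whenever its image $y$ under some $f : A \to B$ is accessible. We use induction on the accessibility of $(B, y)$, for all $A$, $f$ and $x$ at once.

A predecessor of $(A, x)$ is a pair $(A', x')$, where $A'$ lies under $A$ and $x'$ precedes the image of $x$. The image of $x'$ at $B +_A A'$ is a predecessor of $(B, y)$. By the induction hypothesis, $(A', x')$ is accessible. ∎

An environment $\rho$ at stage $A$ decodes to an environment $|\rho|$ of sets in $\mathcal U_0$, functions and elements. Passing to a later stage changes $|\rho|$ only by an isomorphism.

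**Lemma 4.4.** *For every set-level formula $\psi$, the proposition $\psi^j(\rho)$ holds at $A$ if and only if $\psi(|\rho|)$ holds.*

*Proof.* By induction on $\psi$. By univalence, the truth of $\psi(|\rho|)$ does not change at later stages. This settles the atomic formulas and the connectives.

The elements and functions of constant presheaves, at any stage, are just those of the decoded sets. This settles their quantifiers.

Finally, every element of $V$ at a later stage decodes to a set in $\mathcal U_0$, and every set $C$ in $\mathcal U_0$ arises in this way at $A + C$. The universal quantifier over $V$ ranges over all later stages. The existential one is followed by $j$, so it asks for a witness at some later stage. Both therefore agree with the quantifiers over $\mathsf{hSet}_0$. ∎

## 5 Conservativity

*Proof of Theorem 1.1.* The implication (b) ⇒ (a) is trivial.

(a) ⇒ (b). By Theorem 3.2, $\mathrm{ETT}_j$ proves $\varphi^j$. By Lemma 4.1 and Proposition 4.3, UTT proves that $\varphi^j$ holds at the empty stage. By Lemma 4.4, UTT proves $\varphi$.

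(a) ⇒ (c). In ETT, take $j$ to be the identity and $V$ to be $\mathsf{Set}_0$. Conditions (1), (2) and (4) of Definition 3.1 are immediate, and (3) is replacement. Since $\varphi^j$ is $\varphi$, Theorem 3.2 applies.

(c) ⇒ (a). We work in the fibrant fragment, and let $e : K \to \mathsf{hSet}_0$ be given by Cover. Apply Lemma 4.1 to the terminal category, with $\ell = 0$, adding the sets $e(k)$ as formers. Then $\mathsf{Set}_0 \to \mathsf{hSet}_0$ is surjective, so the interpretation of $\varphi$ is equivalent to $\varphi$.

To verify replacement, let $Y : a \to \mathsf{Set}_1$ satisfy its hypothesis. By univalence, $Y$ is equivalent to a family in $\mathcal U_0$. Its total space merely has a code $c$, with a projection $p : c \to a$. We can then take $b\,x :\equiv \Sigma_{z : c}(p\,z = x)$. ∎

**Corollary 5.1.** *Theorem 1.1 remains true if the same set-level sentences are added to all three theories as axioms.*

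*Proof.* A derivation uses finitely many axioms, which can be made into hypotheses. ∎

In particular, the first universe may be assumed to have power sets, or to satisfy excluded middle, any form of choice for its sets, or Church's thesis.

## 6 The circle

Our model has pushouts in every universe except the first. In this section, we show that the exception is needed for the comparison with ETT.

A *family of torsors* indexed by a set $I$ is a map $T \to I \times \mathbb N$, with an action of $\mathbb Z$ that makes each fibre a torsor. It is *faithful* if $i = i'$ whenever $T_i$ and $T_{i'}$ are equivariantly isomorphic over $\mathbb N$. Let $\beta$ be the following set-level sentence:

> There is a set $H$ such that the index set of every faithful family of torsors has an injection into $H$.

**Theorem 6.1.** *UTT with a circle in $\mathcal U_0$ proves $\beta$. Assuming ZFC with infinitely many inaccessible cardinals, none of the theories of Theorem 1.1 proves $\beta$, even with excluded middle for the sets of the first universe.*

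*Proof.* The circle is equivalent to the type of $\mathbb Z$-torsors [4]. Take $H :\equiv \|\mathbb N \to S^1\|_0$, which lies in $\mathcal U_0$. A family of torsors determines a map $I \to H$, and faithfulness says that this map is injective.

For the second claim, by Corollary 5.1, it suffices to give a classical model of ETT with replacement in which $\beta$ fails.

Let $\kappa = \kappa_0 < \kappa_1 < \cdots$ be inaccessible. Take $\kappa \times \mathbb N \times \mathbb Z$ as a set of atoms, and let $G = \mathbb Z^{\kappa \times \mathbb N}$ act by translating each block $\{(\alpha, n)\} \times \mathbb Z$. Let $\mathcal M$ be the permutation model with finite supports.

Let $\mathsf{Set}_0$ consist of the sets of $\mathcal M$ whose transitive closure has cardinality less than $\kappa$, measured outside $\mathcal M$. For $i \geq 1$, let $\mathsf{Set}_i$ consist of the sets of $\mathcal M$ of rank less than $\kappa_i$. These are closed under the formers of ETT.

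We claim that every $T \in \mathcal M$ of cardinality less than $\kappa$ is isomorphic in $\mathcal M$ to an element of $\mathsf{Set}_0$. Let $G'$ be the subgroup fixing a support of $T$. Choose representatives $t_\xi$ of the $G'$-orbits of $T$, with stabilisers $G_\xi \leq G'$, and let $u_\xi$ be a finite tuple of atoms supporting $t_\xi$. Then

$$g\,t_\xi \mapsto (\xi,\ g\,G_\xi\,u_\xi)$$

is a well-defined $G'$-equivariant injection, and its image lies in $\mathsf{Set}_0$. This proves the claim. Applied to the total space of a family, it gives replacement.

Now let $H \in \mathsf{Set}_0$, and choose a cardinal $\lambda < \kappa$ larger than that of $H$. The atoms in $\lambda \times \mathbb N \times \mathbb Z$ form a family of torsors indexed by $\lambda$, which lies in $\mathsf{Set}_0$.

This family is faithful. Indeed, an isomorphism between its members at $\alpha \neq \alpha'$ would have a finite support, which misses the block $(\alpha, n)$ for some $n$. Translating that block alone would preserve the isomorphism and fix its values, while moving some of its arguments, contradicting injectivity.

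Since $\lambda$ has no injection into $H$, the sentence $\beta$ fails. ∎

## 7 Further work

Theorem 6.1 shows that the sets of the full type theory of [23] satisfy more than replacement. We have not axiomatised their theory, nor shown that the strong axioms are conservative when the first universe has pushouts.

It would also be desirable to pass from sets to $n$-types. The proof of Lemma 3.10 uses the fact that the elements of $\mathcal U_0$ have local representatives of level 1, so that Lemma 3.7 applies. We do not know a substitute for this step for higher types.

Finally, Corollary 5.1 covers power sets in the first universe, but not the resizing of propositions from higher universes.
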